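\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\U{\mathbb{U}}
\def\K{\mathbb{K}}
\def\F{\mathcal{F}}
\def\Uu{\mathfrak{U}}
\def\ep{\varepsilon}
\def\dGHP{d_{\rm GHP}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{Sharp invariance principles for tree-valued Cannings chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the convergence of evolving genealogies in Cannings models that satisfy the conditions of M\"ohle and Sagitov. In the case with dust, we prune the trees at an arbitrary clade size and characterize the convergence in the marked Gromov-Prohorov metric. It follows that Gufler's additional assumption is necessary for the decomposition at the external branches, and that no additional assumption is needed if large enough clades are pruned. For regular coalescents that come down from infinity, we show that the paths converge for the Gromov-Hausdorff-Prohorov metric if and only if the expected time to the most recent common ancestor of the whole population converges to the expected height of the coalescent. In the Kingman case, it suffices that the ratio of the triple to the pair coalescence probability is $o(1/\log N)$, and this order is optimal.
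\end{abstract}
\keywords{Cannings model, tree-valued Fleming-Viot process, dust, coming down from infinity, Gromov-Hausdorff-Prohorov metric.}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Cannings models \cite{Can} describe a population of fixed size $N$ that reproduces in discrete generations with exchangeable family sizes. M\"ohle and Sagitov \cite{MS,Sag} determined when the genealogy of a sample of fixed size converges to a $\Xi$-coalescent \cite{Schw}. The genealogy of all $N$ individuals is an ultrametric measure space which evolves as a Markov chain. The corresponding limit objects are the tree-valued Fleming-Viot processes, introduced by Greven, Pfaffelhuber, and Winter \cite{GPW13} for binary reproduction and by Gufler \cite{Sampl,Pathw} for general $\Xi$.

Gufler \cite{Conv} proves invariance principles for these chains. In the dust-free case, the conditions of M\"ohle and Sagitov give convergence for the Gromov-Prohorov metric. In the case with dust, he cuts off the external branches and records their lengths as marks. He obtains convergence for the marked Gromov-Prohorov metric under an additional assumption on the probability of having a sibling. This assumption is restrictive: it fails, for example, if the generations between the large reproduction events are of Wright-Fisher type. Its necessity is shown in \cite{Conv} only for an auxiliary chain.

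In the present article, we improve both results. First, we cut each lineage at the most recent ancestor that has more than $m_N$ descendants, where $m_N=o(N)$ is arbitrary. The choice $m_N=1$ gives the external branches. Theorem~\ref{thm:dust} states an explicit condition on one generation of the model that is necessary and sufficient for convergence. If it fails, the marked trees are not tight at any positive time. For $m_N=1$, it is Gufler's assumption, and it always holds if $m_N/N$ tends to zero slowly enough. Thus every sequence of models in the domain of attraction of a $\Xi$-coalescent satisfies a marked invariance principle.

Second, we strengthen the topology. The Gromov-Prohorov metric ignores small subpopulations, so it does not control the height of the tree or the number of ancestors at a given depth. Theorem~\ref{thm:GHP} characterizes the convergence of the paths for the Gromov-Hausdorff-Prohorov metric. Here the limit jumps whenever a family dies out, and we have to show that these extinction times converge and are distinct. We need a regularity condition on $\Xi$, which holds for all $\Lambda$-coalescents without an atom at $1$ that come down from infinity.

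The work closest to Theorem~\ref{thm:GHP} is as follows. The limit process is constructed from the lookdown model in \cite{Pathw}. Li, Wang, and Zheng \cite{LWZ} prove convergence of the contour function of the tree of all generations, for models with varying population size, offspring variance of order one, and Kingman genealogies. One of their sufficient conditions is that the third offspring moment is $o(N/(\log N)^{1+\ep})$, and they give an example in which tightness fails. Their limit object is different from ours. For the evolving genealogy, we obtain exact criteria, allow multiple mergers and arbitrary variance, and remove the $\ep$ from the exponent.

Pruning by the number of descendants is a finite version of the mass erasure of Duquesne and Winkel \cite{DW}; see also the dendrons of Elek and Tardos \cite{ET}. Lemma~\ref{lem:sum} adapts Schweinsberg's arguments for coming down from infinity \cite[Propositions 32 and 33]{Schw}. The use of lower mass bounds to pass between the two topologies follows Athreya, L\"ohr, and Winter \cite{ALW}. That extinction times are distinct was shown by Labb\'e \cite{Lab} for regularly varying $\Lambda$; see Remark~\ref{rem:Labbe}.

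Section~\ref{sec:prelim} introduces the state spaces, and Section~\ref{sec:results} contains the results. Section~\ref{sec:limit} lists the facts that we quote on the limit processes, and Section~\ref{sec:ex} gives examples. We prove Theorem~\ref{thm:dust} in Sections~\ref{sec:suff} and~\ref{sec:nec}, and Theorem~\ref{thm:GHP} in Sections~\ref{sec:anc} and~\ref{sec:GHP}.

\section{Preliminaries}\label{sec:prelim}
We write $[N]=\{1,\ldots,N\}$, and $\gamma_n$ for the restriction of a partition to $[n]$. For a metric space $E$, let $D(E)$ be the space of c\`adl\`ag paths $\R_+\to E$ with the Skorohod topology.

\subsection{Distance matrices}
Let $\Uu_N$ and $\Uu$ be the sets of semi-ultrametrics on $[N]$ and on $\N$. For a semi-metric $r$ and a vector $v$ of non-negative marks, we set
\[\alpha(r,v)(i,j)=(v(i)+r(i,j)+v(j))\I{i\neq j}.\]
Let $\rho\in\Uu_N$ and $1\le m<N$. We define $2v^m(i)$ as the $m$-th smallest of the numbers $\rho(i,j)$, $j\neq i$, and
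\[r^m(i,j)=\max\{\rho(i,j)-v^m(i)-v^m(j),\,|v^m(i)-v^m(j)|\}.\]
In the tree associated with $\rho$, the first ancestor of $i$ with more than $m$ leaves above it lies at depth $v^m(i)$, and $r^m$ gives the distances between these ancestors. For $i\ne j$,
\[\alpha(r^m,v^m)(i,j)=\max\{\rho(i,j),2v^m(i),2v^m(j)\},\]
so $\alpha(r^m,v^m)\in\Uu_N$. For $m=1$, the pair $(r^m,v^m)$ is the decomposition at the external branches that is used in \cite{Conv}.

For each $i$, the proportion of $j\neq i$ with $\rho(i,j)<2v^m(i)$ is at most $m/N$. Hence, for $n$ independent uniform samples from $[N]$,
\begin{equation}\label{eq:sample}
\P(\text{the samples are distinct, and }\alpha(r^m,v^m)=\rho\text{ on them})\geq1-2n^2m/N.
\end{equation}
We also write $u_n(\rho)=\frac12\min_{2\le j\le n}\rho(1,j)$, with $u_1=\infty$.

\subsection{Metric measure spaces}
Let $\U$ be the space of isomorphy classes of ultrametric probability spaces, with the Gromov-Prohorov metric \cite{GPW09}. For $\chi\in\U$, let $\nu^\chi$ be the law of the distance matrix of an iid sequence. Let $\U_N$ consist of the spaces $([N],\rho)$, $\rho\in\Uu_N$, with the uniform measure, where points at distance zero are identified. For $\chi\in\U_N$, let $\nu^{N,\chi}$ be the law of $\rho$ after a uniform random relabeling.

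A marked metric measure space $\chi$ is a complete and separable metric space $(X,r)$ together with a probability measure on $X\times\R_+$. Let $\nu^\chi$ be the law of the distances and marks $(r,v)$ of an iid sequence. Let $\hat\U$ be the space of isomorphy classes with $\alpha(\nu^\chi)(\Uu)=1$. It is complete and separable for the marked Gromov-Prohorov metric, in which convergence means weak convergence of $\nu^\chi$ \cite{DGP,Sampl}. By \cite[Proposition 3.4]{Sampl}, for every $\chi\in\hat\U$,
\begin{equation}\label{eq:marks}
u_n(\alpha(r,v))\downarrow v(1)\quad(n\to\infty)\qquad\nu^\chi\text{-a.s.}
\end{equation}
In particular, the continuous map $\chi\mapsto\alpha(\nu^\chi)$ is injective. We define
\[F^N_n(\chi)=\nu^{N,\chi}e^{-u_n}\quad(\chi\in\U_N),\qquad
F_n(\chi)=\alpha(\nu^\chi)e^{-u_n},\quad F_\infty(\chi)=\nu^\chi e^{-v(1)}\quad(\chi\in\hat\U).\]
The functions $F_n$ and $F_\infty$ are continuous, and $F_n\uparrow F_\infty$ by \eqref{eq:marks}.

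Finally, let $\K$ be the space of compact ultrametric probability spaces up to measure-preserving isometry. The measures need not have full support. The Gromov-Hausdorff-Prohorov distance $\dGHP$ is the infimum of all $c>0$ for which there exist a correspondence with distortion at most $2c$ and a coupling of the measures that gives it mass at least $1-c$. This metric is complete and separable, and sets with uniformly bounded diameters and covering numbers are relatively compact \cite{Mie,ADH}. Restriction to the support is a continuous map $\K\to\U$, and it is injective on the spaces with full support. We view $\U_N$ also as a subset of $\K$.

\section{Invariance principles}\label{sec:results}
\subsection{The Cannings model}
Let $(\pi^N_k,k\in\N)$ be iid exchangeable partitions of $[N]$. The blocks of $\pi^N_k$ are the families in generation $k$. They choose distinct parents in generation $k-1$ uniformly at random, independently of everything else. For $n\in[N]$, we set
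\[b_N(n)=\P(\{1\}\notin\gamma_n\pi^N_1),\qquad c_N=b_N(2).\]
Thus $b_N(n)$ is the probability that an individual has a sibling among $n-1$ given others. We assume $c_N>0$.

Given $\chi^N_0\in\U_N$, let $\rho^N_0$ have law $\nu^{N,\chi^N_0}$. For $i\ne j$, let $\rho^N_k(i,j)$ be $2c_N$ plus the $\rho^N_{k-1}$-distance between the parents of $i$ and $j$. Each $\rho^N_k$ is exchangeable. Let $\chi^N_k\in\U_N$ be the space given by $\rho^N_k$, and let $\xi^N_k=\nu^{\chi^N_k}$. The chain $(\chi^N_k)$ is the tree-valued Cannings chain of \cite{Conv}.

Let $\Xi=\Xi_0+\Xi\{0\}\delta_0$ be a probability measure on $\Delta=\{x:x(1)\ge x(2)\ge\dots\ge0,\ |x|_1\le1\}$, where $\Xi_0\{0\}=0$. Let $\kappa_n(x,\cdot)$ be the law of Kingman's paintbox partition of $[n]$. For a partition $\pi$ of $[n]$ with $\#\pi<n$ blocks, the $\Xi$-coalescent has the rate
\[\lambda_\pi=\int\kappa_n(x,\pi)|x|_2^{-2}\,\Xi_0(dx)+\Xi\{0\}\I{\#\pi=n-1}.\]
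Throughout, we assume the conditions of M\"ohle and Sagitov:
\begin{equation}\label{eq:MS}
c_N\to0,\qquad c_N^{-1}\P(\gamma_n\pi^N_1=\pi)\to\lambda_\pi\quad\text{for all such $n$ and $\pi$.}
\end{equation}
They are equivalent to conditions (3.6) and (3.7) of \cite{Conv}, see \cite{Sag}. They imply that
\begin{equation}\label{eq:lambda}
\frac{b_N(\ell)}{c_N}\to\lambda(\ell):=(\ell-1)\Xi\{0\}+\int\sum_ix(i)\big(1-(1-x(i))^{\ell-1}\big)|x|_2^{-2}\,\Xi_0(dx).
\end{equation}
As $\ell\to\infty$, these numbers increase to a limit $\lambda$, which is $\infty$ if $\Xi\{0\}>0$, and $\int|x|_1|x|_2^{-2}\,\Xi(dx)$ otherwise. The case with dust is the case $\lambda<\infty$.

Let $\Pi^N_k$ be the partition of a generation according to the ancestors $k$ generations earlier. This defines a Markov chain $(\Pi^N_k,k\ge0)$: if it has $j$ blocks, they merge in the next step according to an independent copy of $\gamma_j\pi^N_1$. We set
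\[A^{N,n}_k=\#\gamma_n\Pi^N_k,\qquad A^N_k=\#\Pi^N_k,\qquad T_N=\min\{k:A^N_k=1\}.\]
The corresponding quantities for the $\Xi$-coalescent are $A^n_t$, $A_t$, and $T_\infty$. By \cite{MS}, $A^{N,n}_{k_N}$ converges in distribution to $A^n_t$ whenever $c_Nk_N\to t$.

\subsection{Processes with values in the space of marked metric measure spaces}
Let $1\le m_N<N$ with $m_N/N\to0$, and set
\[q_N=\lceil N/m_N\rceil.\]
Decompose $\rho^N_k$ into $(r^{m_N},v^{m_N})$, and let $\hat\chi^N_k\in\hat\U$ be the space $([N],r^{m_N})$ with the measure $N^{-1}\sum_i\delta_{(i,v^{m_N}(i))}$.

\begin{thm}\label{thm:dust}
Assume \eqref{eq:MS}. Let $\hat\chi_0\in\hat\U$, with all marks zero if $\lambda=\infty$, and assume that
\begin{equation}\label{eq:init}
\xi^N_0\to\alpha(\nu^{\hat\chi_0})\text{ weakly},\qquad F^N_{q_N}(\chi^N_0)\to F_\infty(\hat\chi_0).
\end{equation}
Then the following are equivalent.
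\begin{enumerate}[label=(\roman*)]
\item The processes $(\hat\chi^N_{\fl{t/c_N}},t\in\R_+)$ converge in distribution in $D(\hat\U)$ to the $\hat\U$-valued $\Xi$-Fleming-Viot process with initial state $\hat\chi_0$.
\item For some $t>0$, the sequence $(\hat\chi^N_{\fl{t/c_N}})_N$ is tight in $\hat\U$.
\item $b_N(q_N)/c_N\to\lambda$.
\end{enumerate}
\end{thm}

By monotonicity and \eqref{eq:lambda}, we always have $\liminf b_N(q_N)/c_N\ge\lambda$. So (iii) holds automatically in the dust-free case. Likewise, the second condition in \eqref{eq:init} follows from the first if all marks of $\hat\chi_0$ are zero.

\begin{cor}\label{cor:dust}
Assume \eqref{eq:MS}, and let $\hat\chi_0\in\hat\U$, with all marks zero if $\lambda=\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $m_N=1$ and $\hat\chi^N_0\to\hat\chi_0$, then the convergence (i) holds if and only if $b_N(N)/c_N\to\lambda$.
\item If $\xi^N_0\to\alpha(\nu^{\hat\chi_0})$, then there is a sequence $m^*_N=o(N)$ such that the convergence (i) holds for every choice of $m_N$ with $m_N^*\le m_N=o(N)$.
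\end{enumerate}
\end{cor}

The ``if'' part of (a) is \cite[Theorem 3.5]{Conv}.

\subsection{Processes with values in the space of compact metric measure spaces}
Let $\Delta_f$ be the set of those $x\in\Delta$ with $|x|_1=1$ that have finitely many non-zero entries. In this subsection, we assume that
\begin{equation}\label{eq:R}
A_t<\infty\text{ a.s.\ for all }t>0,\qquad\Xi(\Delta_f)=0,\qquad\int|x|_1^2|x|_2^{-2}\,\Xi_0(dx)<\infty.
\end{equation}
The first condition implies $\lambda=\infty$. The last one is the regularity condition of Limic \cite{Lim}, and it holds for every $\Lambda$-coalescent. We set
\[g_N(j)=\sum_{n=2}^jb_N(n)=\E[j-\#\gamma_j\pi^N_1].\]
The second equality holds because $b_N(n)$ is the probability that $n$ is not the least element of its block.

\begin{thm}\label{thm:GHP}
Assume \eqref{eq:MS} and \eqref{eq:R}, and that $\chi^N_0$ converges in $\K$ to a space $\chi_0$ with full support. Then the following are equivalent.
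\begin{enumerate}[label=(\roman*)]
\item The processes $(\chi^N_{\fl{t/c_N}},t\in\R_+)$ converge in distribution in $D(\K)$.
\item $c_N\E[T_N]\to\E[T_\infty]$.
\item For every $h>0$, the sequence $(A^N_{\fl{h/c_N}})_N$ is tight.
\end{enumerate}
The law of the limit is characterized by two properties: its image in $\U$ is the $\Xi$-Fleming-Viot process with initial state $\chi_0$, and for all but countably many $t$, its state at time $t$ has a.s.\ full support.

Moreover, (i)--(iii) follow from
\begin{equation}\label{eq:sum}
\lim_{n\to\infty}\limsup_{N\to\infty}\sum_{j=n}^N\frac{c_N}{g_N(j)}=0.
\end{equation}
They are equivalent to \eqref{eq:sum} if
\begin{equation}\label{eq:W}
\P(\#\pi^N_1<\ep N)=O(c_N)\quad\text{for some }\ep>0.
\end{equation}
\end{thm}

Condition \eqref{eq:W} holds whenever there is at most one non-singleton family per generation. Indeed, on $\{\#\pi^N_1<N/2\}$ this family contains more than $N/2+1$ individuals, so the event has probability at most $4c_N$. We do not claim that \eqref{eq:sum} is necessary without \eqref{eq:W}.

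Let $d_N$ be the probability that three given individuals belong to the same family. By M\"ohle \cite{Moe}, $d_N/c_N\to0$ is equivalent to \eqref{eq:MS} with $\Xi=\delta_0$.

\begin{cor}\label{cor:Kingman}
Let the initial states be as in Theorem~\ref{thm:GHP}. If $d_N/c_N=o(1/\log N)$, then assertions (i)--(iii) of that theorem hold with $\Xi=\delta_0$. Conversely, for every null sequence $(\ep_N)$ in $(0,1)$ that is not $o(1/\log N)$, there are Cannings models with $d_N/c_N=\ep_N$ for which they fail.
\end{cor}

\section{The limit processes}\label{sec:limit}
\subsection{Tree-valued Fleming-Viot processes}
We quote the following from \cite{Sampl,Pathw}, as summarized in \cite[Section 4]{Conv}. Let $\hat\chi_0$ be as in Theorem~\ref{thm:dust}. The $\hat\U$-valued $\Xi$-Fleming-Viot process $(\hat\chi_t)$ is c\`adl\`ag and has no fixed discontinuities. It is determined by $\xi_t=\alpha(\nu^{\hat\chi_t})$. The process $(\xi_t)$ is the unique solution of the martingale problem in which the function $\xi\mapsto\xi\phi$, for a smooth test function $\phi$ of the first $n$ points, is mapped to
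\[\xi\mapsto\xi\Big(2\sum_{i\ne j}\frac{\partial\phi}{\partial\rho(i,j)}+\sum_\pi\lambda_\pi(\phi\circ\pi-\phi)\Big).\]
Here $\pi(\rho)(i,j)=\rho(\pi(i),\pi(j))$, and $\pi(i)$ is the index of the block that contains $i$.

If $\lambda=\infty$, all marks are zero, and omitting them gives the $\U$-valued process $(\chi_t)$. If $\lambda<\infty$, then under the generator in \cite[Section 4.2]{Conv}, a sampled mark grows at unit speed and is reset to zero at rate $\lambda$. That is, for bounded measurable $f$,
\begin{equation}\label{eq:marklaw}
\E[\nu^{\hat\chi_t}f(v(1))]=\int_0^t\lambda e^{-\lambda s}f(s)\,ds+e^{-\lambda t}\nu^{\hat\chi_0}f(t+v(1)).
\end{equation}

We use two of Gufler's invariance principles \cite[Theorems 3.3 and 3.2]{Conv}. Under \eqref{eq:MS}, the following convergences in distribution hold in the Skorohod topology, for the Prohorov and the Gromov-Prohorov metric, respectively:
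\begin{align}
(\xi^N_{\fl{t/c_N}})&\Rightarrow(\xi_t)&&\text{if }\xi^N_0\to\xi_0,\label{eq:G1}\\
(\chi^N_{\fl{t/c_N}})&\Rightarrow(\chi_t)&&\text{if $\lambda=\infty$ and $\chi^N_0\to\chi_0$ in $\U$.}\label{eq:G2}
\end{align}

\subsection{Type frequencies}\label{sec:WF}
The $\Xi$-Fleming-Viot process with $d$ types \cite{BBMST} is the Feller process $(p_t)$ on the probability vectors on $[d]$ with generator
\[\frac{\Xi\{0\}}2\sum_{i,j}p(i)(\delta_{ij}-p(j))\partial_{ij}f(p)+\int\E\Big[f\Big((1-|x|_1)p+\sum_lx(l)\delta_{U_l}\Big)-f(p)\Big]\frac{\Xi_0(dx)}{|x|_2^2},\]
where the $U_l$ are iid with law $p$. Its coordinates are martingales, and $\E[p_t(I)^n]=\E[p_0(I)^{A^n_t}]$ for $I\subset[d]$.

Give each individual of generation $0$ a type in $[d]$, let types be inherited, and let $p^N_t$ be the vector of type frequencies in generation $\fl{t/c_N}$. It is standard that $p^N\Rightarrow p$ in $D(\R^d)$ if $p^N_0\to p_0$. Indeed, consider the probability of drawing a given finite sequence of types without replacement. By \eqref{eq:MS}, its expected one-step increment, divided by $c_N$, converges uniformly to the generator applied to the corresponding monomial. As the polynomials form a core, \cite[Corollary 4.8.9]{EK} applies.

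We also use the speed of coming down from infinity, see \cite{BBL} for $\Lambda$-coalescents and \cite[Theorem 1 and Section 2.4]{Lim} in general. Under \eqref{eq:R}, there is a continuous function $a:(0,1]\to(0,\infty)$ such that
\begin{equation}\label{eq:speed}
a(h)\to\infty\quad\text{and}\quad A_h/a(h)\to1\text{ a.s.}\qquad(h\downarrow0).
\end{equation}

\section{Examples}\label{sec:ex}
By a $y$-event, we mean a generation in which each individual joins one distinguished family independently with probability $y$, all other families being singletons. In a $y$-event, an individual has a sibling among $n-1$ others with probability $y(1-(1-y)^{n-1})$.

In the counterexample of \cite[Section 5]{Conv}, a generation is a $\frac12$-event with probability $N^{-1}$, an $N^{-1/3}$-event with probability $N^{-1/2}$, and otherwise all families are singletons. Here $c_N\sim1/(4N)$, $\lambda=2$, and
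\[b_N(n)=\tfrac12N^{-1}(1-2^{1-n})+N^{-5/6}\big(1-(1-N^{-1/3})^{n-1}\big).\]
Condition (iii) of Theorem~\ref{thm:dust} thus means $q_N=o(N^{1/6})$. Under \eqref{eq:init}, the marked chains converge if and only if $m_N/N^{5/6}\to\infty$.

Next, in the spirit of Eldon and Wakeley \cite{EW}, fix $y,\theta\in(0,1)$. Let a generation be a $y$-event with probability $N^{-\theta}$, and a Wright-Fisher generation otherwise. Then $c_N\sim y^2N^{-\theta}$ and $\lambda=1/y$. The Wright-Fisher generations contribute a term of order $q_N/N$ to $b_N(q_N)$. Hence the condition for convergence is $m_N/N^\theta\to\infty$.

\begin{proof}[Proof of Corollary~\ref{cor:Kingman}]
Let $L=c_N/d_N\in[1,\infty]$. The Bonferroni inequality $b_N(n)\ge(n-1)c_N-\binom{n-1}2d_N$ and monotonicity yield $b_N(n)\ge\frac12c_N\min\{n-1,L\}$. By Lemma~\ref{lem:concave} below, $g_N(j)\ge jb_N(j)/2$. Hence
\[\sum_{j=n}^N\frac{c_N}{g_N(j)}\le\frac4{n-1}+\frac{4\log N}L,\]
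which gives \eqref{eq:sum}.

For the converse, let every generation be an $\ep_N$-event. Then $c_N=\ep_N^2$, $d_N=\ep_N^3$, and \eqref{eq:W} holds. As $g_N(j)\le j\ep_N$, the sum in \eqref{eq:sum} is at least $\ep_N\log(N/n)$. So \eqref{eq:sum} fails.
\end{proof}

\section{Convergence of the marked chains}\label{sec:suff}
In this section, we prove that (iii) implies (i) in Theorem~\ref{thm:dust}. We compare the marks first with the external branch lengths in a sample of size $q_N$, and then with those in a sample of fixed size $\ell$. We abbreviate $m=m_N$ and $q=q_N$.

\begin{lem}\label{lem:concave}
The functions $n\mapsto b_N(n)$ and $n\mapsto F^N_n(\chi)$ on $[N]$ are non-decreasing and concave, and they vanish at $n=1$. The increments of $b_N$ are at most $c_N$. Moreover, $g_N(j)\ge jb_N(j)/2$, and $g_N(j)\le4(j/i)^2g_N(i)$ for $2\le i\le j$.
\end{lem}
\begin{proof}
Both functions have the form $\E[\max_{2\le j\le n}w_j]$ with exchangeable $w_j\in[0,1]$. The increment $\E[(w_{n+1}-\max_{2\le j\le n}w_j)_+]$ is non-increasing in $n$, and the first increment of $b_N$ is $c_N$. Concavity gives $b_N(i)\ge b_N(j)(i-1)/(j-1)$ for $i\le j$. Summing over $i$ gives the lower bound for $g_N$. Finally,
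\[g_N(j)\le(j-1)b_N(j)\le\frac{(j-1)^2}{i-1}b_N(i)\le\frac{2(j-1)^2}{i(i-1)}g_N(i).\qedhere\]
\end{proof}

\begin{lem}\label{lem:compare}
For $\chi\in\U_N$ and $2\le\ell\le q/2$,
\[\nu^{N,\chi}\big|e^{-v^m(1)}-e^{-u_\ell}\big|\le3(F^N_q(\chi)-F^N_\ell(\chi))+\ell m/N.\]
\end{lem}
\begin{proof}
The event $\{u_\ell<v^m(1)\}$ has probability at most $\ell m/N$. Now condition on the individuals with labels $1,\ldots,\ell$, and suppose that $u_\ell>v^m(1)$. At least $m$ other individuals lie within distance $2v^m(1)$ of individual $1$, and none of them has a label in $[\ell]$. The labels $\ell+1,\ldots,q$ miss all of them with probability at most $(1-m/N)^{q-\ell}\le e^{-1/2}<2/3$. So $u_q\le v^m(1)$ with conditional probability at least $1/3$. As $u_q\le u_\ell$ always holds, we obtain
\[\nu^{N,\chi}(e^{-v^m(1)}-e^{-u_\ell})_+\le3\,\nu^{N,\chi}(e^{-u_q}-e^{-u_\ell}).\qedhere\]
\end{proof}

We write $f_n(k)=F^N_n(\chi^N_k)$, and we let $(\F_k)$ be the filtration of $(\chi^N_k)$. The second inequality in the next lemma is what makes the comparison uniform in time.

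\begin{lem}\label{lem:step}
Let $2\le\ell<q$ and $b=b_N(q)$. Then
\begin{align}
\E[f_q(k+1)\mid\F_k]&\le e^{-c_N}(b+(1-b)f_q(k)),\label{eq:step1}\\
\E[f_q(k+1)-f_\ell(k+1)\mid\F_k]&\ge e^{-c_N}(1-2b)(f_q(k)-f_\ell(k)).\label{eq:step2}
\end{align}
\end{lem}
\begin{proof}
By exchangeability, $\E[f_n(k+1)\mid\F_k]=\E[e^{-u_n(\rho^N_{k+1})}\mid\F_k]$. Let $\pi=\pi^N_{k+1}$. The parents of its blocks form a sample without replacement, so
\[\E[e^{-u_n(\rho^N_{k+1})}\mid\F_k,\pi]=e^{-c_N}\big(\I{\{1\}\notin\gamma_n\pi}+\I{\{1\}\in\gamma_n\pi}f_{\#\gamma_n\pi}(k)\big).\]
This gives \eqref{eq:step1} by monotonicity.

The difference of these expressions for $n=q$ and $n=\ell$ is non-negative. Let $j=\#\gamma_\ell\pi\le\ell$, and let $W$ be the number of singleton blocks of $\gamma_q\pi$ in $\{\ell+1,\ldots,q\}$. Then $\#\gamma_q\pi\ge j+W$. On the event $\{\{1\}\in\gamma_q\pi\}$, the difference is therefore at least $e^{-c_N}$ times
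\[f_{j+W}(k)-f_j(k)\ge f_{\ell+W}(k)-f_\ell(k)\ge\frac W{q-\ell}(f_q(k)-f_\ell(k)),\]
where we use concavity twice. Two given elements are both singletons of $\gamma_q\pi$ with probability at least $1-2b$. Hence $\E[W;\{1\}\in\gamma_q\pi]\ge(q-\ell)(1-2b)$, and \eqref{eq:step2} follows.
\end{proof}

\begin{lem}\label{lem:unif}
Assume \eqref{eq:init} and condition (iii) of Theorem~\ref{thm:dust}. For all $T,\delta>0$,
\begin{gather}
\lim_{\ell\to\infty}\sup_{t\le T}(F_\infty-F_\ell)(\hat\chi_t)=0\quad\text{a.s.},\label{eq:Dini}\\
\lim_{\ell\to\infty}\limsup_{N\to\infty}\P\Big(\max_{k\le T/c_N}(f_q(k)-f_\ell(k))>\delta\Big)=0.\label{eq:unif}
\end{gather}
\end{lem}
\begin{proof}
A c\`adl\`ag path has relatively compact range on $[0,T]$, so \eqref{eq:Dini} follows from Dini's theorem. As $|f_\ell(k)-\xi^N_ke^{-u_\ell}|\le\ell^2/N$, the convergence \eqref{eq:G1} shows that $(f_\ell(\fl{t/c_N}))\Rightarrow(F_\ell(\hat\chi_t))$ in $D(\R)$. If $\lambda=\infty$, then $f_q\le1=F_\infty(\hat\chi_t)$, and \eqref{eq:unif} follows from \eqref{eq:Dini}.

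Let $\lambda<\infty$ and $K=\fl{T/c_N}$. Iterating \eqref{eq:step1} and using (iii) and \eqref{eq:init}, we obtain
\[\limsup_{N\to\infty}\E[f_q(K)]\le\frac\lambda{1+\lambda}(1-e^{-(1+\lambda)T})+e^{-(1+\lambda)T}F_\infty(\hat\chi_0)=\E[F_\infty(\hat\chi_T)],\]
where the equality is \eqref{eq:marklaw}. For large $N$, the number $z=e^{-c_N}(1-2b_N(q))$ lies in $(0,1)$. By \eqref{eq:step2}, the process $z^{-k}(f_q(k)-f_\ell(k))$ is a non-negative submartingale. Doob's inequality bounds the upper limit in \eqref{eq:unif} by
\[\delta^{-1}e^{(1+2\lambda)T}\,\E[(F_\infty-F_\ell)(\hat\chi_T)],\]
which tends to zero as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dust} (beginning)]
Assume (iii). Let $n\ge2$, and let $\phi$ be a continuously differentiable function with compact support on $\R^{n^2}\times\R^n$. For $w\in(0,1]^n$ and $v=-\log w$, we set
\[\tilde\phi(\rho,w)=\phi\big(((\rho(i,j)-v(i)-v(j))\I{i\ne j})_{i,j\le n},\,v\big).\]
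As $\phi$ has compact support, $\tilde\phi$ is Lipschitz in $w$, uniformly in $\rho$. For $\ell\ge n$, let $\phi_\ell(\rho)=\tilde\phi(\rho,w)$ with $w(i)=\exp(-\frac12\min_{j\in[\ell]\setminus\{i\}}\rho(i,j))$. This function is bounded and continuous. By \eqref{eq:sample}, Lemma~\ref{lem:compare}, and exchangeability, there is a constant $C=C(\phi)$ such that for $q\ge2\ell$,
\[|\nu^{\hat\chi^N_k}\phi-\xi^N_k\phi_\ell|\le C\big(f_q(k)-f_\ell(k)+\ell^2m/N\big).\]
Similarly, by \eqref{eq:marks},
\[|\nu^{\hat\chi_t}\phi-\xi_t\phi_\ell|\le C(F_\infty-F_\ell)(\hat\chi_t).\]
For fixed $\ell$, \eqref{eq:G1} gives $(\xi^N_{\fl{t/c_N}}\phi_\ell)\Rightarrow(\xi_t\phi_\ell)$, jointly for finitely many $\phi$ as vector-valued paths. By Lemma~\ref{lem:unif} and \cite[Theorem 3.2]{Bil}, we obtain $(\nu^{\hat\chi^N_{\fl{t/c_N}}}\phi)\Rightarrow(\nu^{\hat\chi_t}\phi)$ in the same joint sense.

The functions $\chi\mapsto\nu^\chi\phi$ generate the topology of $\hat\U$, so they strongly separate points. By \cite[Corollary 3.9.2]{EK}, their joint convergence implies convergence in $D(\hat\U)$. This proves (i). As the limit has no fixed discontinuities, (i) implies (ii).
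\end{proof}

\section{Necessity of the condition in the case with dust}\label{sec:nec}
If (iii) fails, then lineages merge at an excess rate. A priori, these mergers might only produce clades of size less than $m_N$, which the marks do not record. We rule this out by showing that the excess mergers repeatedly double the size of a positive proportion of the clades.

\begin{lem}\label{lem:short}
Let $2\le n\le N$ and $b=b_N(n)$. Then $\P(\{1\}\notin\gamma_n\Pi^N_k)\ge kb-k^2b^2$.
\end{lem}
\begin{proof}
In each step, a given singleton of $\gamma_n\Pi^N_j$ merges with probability at most $b$. So two given elements are both singletons at step $j$ with probability at least $1-2jb$. Suppose that $\{1\}$ is a singleton at step $j$ and that there are $W$ other singletons. Then $\{1\}$ merges in the next step with probability at least $b_N(W+1)\ge bW/(n-1)$. Hence it first merges in step $j+1$ with probability at least $b(1-2jb)$. Now sum over $j=0,\ldots,k-1$.
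\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dust} (end)]
Assume that (ii) holds at time $t_0$. We may assume $\lambda<\infty$. Let $K=\fl{t_0/c_N}$.

\emph{Step 1: consequences of tightness.} By \eqref{eq:sample} and \eqref{eq:G1}, for any limit point $\chi$ in distribution of $\hat\chi^N_K$, the measure $\alpha(\nu^\chi)$ has the law of $\xi_{t_0}$. A continuous injection between Polish spaces has a measurable inverse on its image, so $\hat\chi^N_K\Rightarrow\hat\chi_{t_0}$. Using \eqref{eq:sample} again, the pair $(v^m(1),u_\ell)$ of $\rho^N_K$ converges in distribution to the pair $(v(1),u_\ell\circ\alpha)$ under $\E[\nu^{\hat\chi_{t_0}}]$.

Let $k=k_N$ satisfy $c_Nk\to t\in(0,t_0)$, and let $Z_k+1$ be the size of the block of $1$ in $\Pi^N_k$. Reading $\Pi^N_k$ off from generation $K$, we have $\{Z_k\ge m\}=\{v^m(1)\le c_Nk\}$. By \eqref{eq:marklaw},
\begin{equation}\label{eq:N1}
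\P(Z_k\ge m)\to1-e^{-\lambda t}\le\lambda t.
\end{equation}
For any sequence $M_N=o(N)$,
\[\P(m\le Z_k\le M_N)\le\P(v^m(1)\le c_Nk<u_\ell)+\ell M_N/(N-1).\]
The upper limit of the right-hand side is at most the limiting probability of $\{v(1)\le t\le u_\ell\circ\alpha\}$. As $\ell\to\infty$, this decreases to the probability of $\{v(1)=t\}$, by \eqref{eq:marks}, which is zero by \eqref{eq:marklaw}. Thus
\begin{equation}\label{eq:N2}
\P(m\le Z_k\le M_N)\to0.
\end{equation}

\emph{Step 2: the excess mergers.} Suppose that (iii) fails. We pass to a subsequence along which $b_N(q)\ge(\lambda+\eta)c_N$ for some $\eta>0$. Let $n_N\le q$ be the least integer with $b_N(n_N)\ge(\lambda+\eta)c_N$. Then $n_N\to\infty$ by \eqref{eq:lambda}. By Lemma~\ref{lem:concave}, $b_N(n_N)\le Lc_N$ with $L=\lambda+\eta+1$. We set $s_N=N/n_N$. As $q\le2N/m$,
\[1\le s_N=o(N),\qquad m\le2s_N.\]
Let $\theta\in(0,1]$ and $n=\lceil\theta n_N\rceil$. Concavity of $b_N$ between $\ell$ and $n_N$ gives $\liminf b_N(n)/c_N\ge(1-\theta)\lambda(\ell)+\theta(\lambda+\eta)$ for every $\ell$. So this lower limit is at least $\lambda+\theta\eta$. By Lemma~\ref{lem:short} and \eqref{eq:N1}, for all sufficiently small $t>0$ and $k=\fl{t/c_N}$,
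\begin{equation}\label{eq:excess}
\liminf_{N\to\infty}\P(\{1\}\notin\gamma_n\Pi^N_k,\ Z_k<m)\ge\theta\eta t-L^2t^2=:\delta>0.
\end{equation}
Let $Y+1$ be the size of the block of $1$ in $\gamma_n\Pi^N_k$. Then $\E[Y\mid Z_k]\le Z_k/s_N$, which is at most $2$ on $\{Z_k<m\}$. By Markov's inequality, $\liminf\P(1\le Y\le4/\delta)\ge\delta/2$. The expected number of non-singleton blocks of $\gamma_n\Pi^N_k$ equals $n\E[\I{Y\ge1}/(Y+1)]$. Therefore,
\begin{equation}\label{eq:many}
\liminf_{N\to\infty}n_N^{-1}\E[\#\{B\in\gamma_n\Pi^N_k:\#B\ge2\}]>0.
\end{equation}

\emph{Step 3: doubling.} Let $H_k(y)$ be the number of blocks of $\Pi^N_k$ of size at least $ys_N$. Clearly, $H_k(y)\le n_N/y$. We call $(y,t)$ good if $\liminf\E[H_k(y)]/n_N>0$ for some sequence $k=k_N$ with $c_Nk\to t$.

Take $\theta=1$ and a small $t<t_0/2$ in \eqref{eq:excess}, and let $y=\delta/2$. As $\P(Y\ge1,Z_k<ys_N)\le y$, we have $\liminf\P(ys_N\le Z_k<m)\ge\delta/2$. The blocks in question have size at most $2s_N$, so $\E[H_k(y)]\ge\frac12n_N\P(ys_N\le Z_k<m)$. Hence $(y,t)$ is good.

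Now let $(y,t)$ be any good pair. As $H_k(y)/n_N$ is bounded, there is $\theta\in(0,1]$ with $\liminf\P(H_k(y)\ge\theta n_N)>0$. On this event, choose $n=\lceil\theta n_N\rceil$ of the blocks counted by $H_k(y)$. During the next $k'=\fl{t'/c_N}$ steps, they merge according to an independent copy of $\gamma_n\Pi^N_{k'}$. Each non-singleton block of this copy gives a separate block of $\Pi^N_{k+k'}$ of size at least $2ys_N$. By \eqref{eq:many}, the pair $(2y,t+t')$ is good for all sufficiently small $t'>0$.

After finitely many doublings, we find that $(3,t)$ is good for some $t<t_0$. So $\E[H_k(3)]\ge2\delta'n_N$ for some $\delta'>0$ and all large $N$, whereas $H_k(1/\delta')\le\delta'n_N$. By exchangeability,
\[\P(3s_N\le Z_k+1<s_N/\delta')\ge3s_N\delta'n_N/N=3\delta'.\]
As $3s_N-1\ge2s_N\ge m$, this contradicts \eqref{eq:N2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dust}]
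In (a), we have $q_N=N$ and $F^N_N(\chi^N_0)=F_\infty(\hat\chi^N_0)$. Together with \eqref{eq:sample}, this shows that $\hat\chi^N_0\to\hat\chi_0$ implies \eqref{eq:init}.

In (b), we have $b_N(\ell)/c_N\to\lambda(\ell)$ and $F^N_\ell(\chi^N_0)\to F_\ell(\hat\chi_0)$ for each $\ell$. A diagonal argument gives integers $\ell_N\to\infty$ with $b_N(\ell_N)/c_N\to\lambda$ and $F^N_{\ell_N}(\chi^N_0)\to F_\infty(\hat\chi_0)$. By monotonicity, the same limits hold along any $q_N\to\infty$ with $q_N\le\ell_N$. We can thus take $m^*_N=N/\ell_N$.
\end{proof}

\section{The number of ancestors}\label{sec:anc}
From now on, we assume \eqref{eq:R}, and (i)--(iii) refer to Theorem~\ref{thm:GHP}. We define
\[e_N(n)=c_N\E[\min\{k:A^{N,n}_k=1\}],\qquad e(n)=\E[\inf\{t:A^n_t=1\}].\]
Both are finite and non-decreasing in $n$. A first-step decomposition, \eqref{eq:MS}, and induction on $n$ give $e_N(n)\to e(n)$. Moreover, $e(n)\uparrow e(\infty):=\E[T_\infty]$. This limit is finite, as $e(n)\le1+e(J)+\P(A_1>J)e(n)$ and $\P(A_1>J)<1$ for large $J$. Condition (ii) reads $e_N(N)\to e(\infty)$, and $\liminf e_N(N)\ge e(\infty)$ always holds.

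The sequence $e(n)$ is strictly increasing, because with positive probability $n+1$ remains a singleton until all of $[n]$ has merged. This is clear for the Kingman coalescent. Otherwise, the merger of exactly $[n]$ has rate at least $\int x(1)^n(1-x(1))|x|_2^{-2}\,\Xi_0(dx)>0$.

\begin{lem}\label{lem:mass}
Conditions (ii) and (iii) are equivalent. They imply that whenever $c_Nk_N\to h>0$,
\begin{equation}\label{eq:mass}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\P(\Pi^N_{k_N}\text{ has a block of size less than }\delta N)=0.
\end{equation}
\end{lem}
\begin{proof}
Assume (iii), and let $k=\fl{h/c_N}$. The Markov property gives
\[e_N(N)\le h+e_N(J)+\P(A^N_k>J)e_N(N).\]
Letting $N\to\infty$, then $J\to\infty$, and then $h\downarrow0$, we obtain $\limsup e_N(N)\le e(\infty)$. This is (ii).

Assume (ii), and let $k=k_N$. Again by the Markov property,
\[e_N(N)-e_N(n)\ge\E[e_N(A^N_k)-e_N(A^{N,n}_k)].\]
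With $D_J=\min_{j\le J}(e(j+1)-e(j))>0$, it follows that
\[\limsup_{N\to\infty}\P(A^{N,n}_k<A^N_k)\le\P(A_h>J)+(e(\infty)-e(n))/D_J.\]
So the left-hand side tends to zero as $n\to\infty$. Given that some block has size less than $\delta N$, the set $[n]$ misses a block with probability at least $1-n\delta$, by exchangeability. This proves \eqref{eq:mass}, which implies (iii).
\end{proof}

\begin{lem}\label{lem:sum}
Condition \eqref{eq:sum} implies (ii). Under \eqref{eq:W}, condition (iii) implies \eqref{eq:sum}.
\end{lem}
\begin{proof}
Let $n\ge2$ and $G(j)=\sum_{i=1}^jc_N/g_N(i\vee n)$. If $A^N$ steps from $j\ge n$ to $j'$, then $G$ decreases by at least $(j-j')c_N/g_N(j)$, and this quantity has mean $c_N$. By optional stopping,
\[e_N(N)\le e_N(n)+G(N)\le e_N(n)+2\sum_{n/2<i\le N}\frac{c_N}{g_N(i)}.\]
This proves the first assertion.

Now assume \eqref{eq:W} and (iii). We call a step from $j$ to $j'$ large if $j'<\ep j/2$. Condition on the block sizes of $\pi^N_1$, and suppose that $\#\pi^N_1\ge\ep N$. Each block meets $[j]$ with probability at least $j/N$, so $j'=\#\gamma_j\pi^N_1$ has conditional mean at least $\ep j$. The numbers $X_B=\#(B\cap[j])$ are multivariate hypergeometric, hence negatively associated \cite{JP}. As $j-j'=\sum_B(X_B-1)_+$, the conditional variance of $j'$ is at most the conditional mean of $\sum_BX_B(X_B-1)$. The unconditional mean of this sum is $j(j-1)c_N$. By Chebyshev's inequality and \eqref{eq:W}, a step is large with probability at most $Cc_N$, where $C$ does not depend on $j$ and $N$.

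In a step that is not large, Lemma~\ref{lem:concave} gives
\[\sum_{i=j'+1}^j\frac{c_N}{g_N(i)}\le16\ep^{-2}c_N\frac{j-j'}{g_N(j)},\]
and the right-hand side has mean $16\ep^{-2}c_N$. Let $h\le1/(4C)$ and $k=\fl{h/c_N}$. By (iii), there is $n$ with $\P(A^N_k\ge n)\le1/4$ for all $N$. Then with probability at least $1/2$, none of the first $k$ steps is large and $A^N_k<n$. Summing over these steps and taking expectations, we obtain $\sum_{i=n}^Nc_N/g_N(i)\le32\ep^{-2}h$. As $h$ can be arbitrarily small, \eqref{eq:sum} follows.
\end{proof}

\section{Convergence in the Gromov-Hausdorff-Prohorov metric}\label{sec:GHP}
We will approximate the tree on short time intervals by finitely many types, keeping track of their frequencies and of which types are present. Let $p$ and $p^N$ be as in Section~\ref{sec:WF}, with $p_0(i)>0$ for all $i$. Let $\zeta_i$ and $\zeta^N_i$ be the times at which $p(i)$ and $p^N(i)$ hit zero.

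As a non-negative martingale, $p(i)$ is bounded away from zero on compact subintervals of $[0,\zeta_i)$, and it vanishes on $[\zeta_i,\infty)$. Letting $n\to\infty$ in the moment duality, we obtain for any initial state
\begin{equation}\label{eq:dual}
\P(p_t(I)=0)=\E[(1-p_0(I))^{A_t}],\qquad I\subset[d].
\end{equation}
The process $A$ has no fixed discontinuities in $(0,\infty)$, so $\zeta_i$ has no atom at a finite time. As $A_t=1$ eventually, exactly one type survives.

\begin{lem}\label{lem:distinct}
Almost surely, $p$ is continuous at each finite $\zeta_i$, and the finite $\zeta_i$ are distinct.
\end{lem}
\begin{proof}
If $p(i)>0$ and $x\notin\Delta_f$, then $(1-|x|_1)p+\sum_lx(l)\delta_{U_l}$ a.s.\ gives positive mass to $i$. So $p(i)$ does not jump to zero, and $p_{\zeta_i-}(i)=0$ on $\{\zeta_i<\infty\}$. On this event, the times at which $p(i)$ enters $[0,1/n]$ are smaller than $\zeta_i$ and increase to $\zeta_i$. Quasi-left-continuity of Feller processes gives the first assertion.

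Let $i\ne j$, and suppose for the moment that $0<p_0(i)\le p_0(j)=y$. By \eqref{eq:dual} and the bound $1-p_0(i)-y\le(1-p_0(i))(1-y)$,
\[\P(\zeta_i\le h<\zeta_j)=\E\big[(1-p_0(i))^{A_h}-(1-p_0(i)-y)^{A_h}\big]\ge\E\big[(1-y)^{A_h}(1-(1-y)^{A_h})\big].\]
For small $y$, choose $h$ with $a(h)=1/y$. By \eqref{eq:speed}, the right-hand side tends to $e^{-1}(1-e^{-1})>1/5$ as $y\downarrow0$. Hence there is $n_0$ such that $\P(\zeta_i\ne\zeta_j)\ge1/5$ for every initial state in which the frequencies of $i$ and $j$ are positive and at most $1/n_0$.

Now let the initial state be arbitrary, and define
\[\sigma_n=\inf\{t:p_t(i)+p_t(j)\le1/n\},\qquad E_n=\{\sigma_n<\zeta_i\wedge\zeta_j\},\qquad E=\{\zeta_i=\zeta_j<\infty\}.\]
The events $E_n$ decrease, and $E\subset E_n$ a.s.\ by the first assertion. On $\bigcap_nE_n$, both $p(i)$ and $p(j)$ come arbitrarily close to zero before the finite time $\zeta_i\wedge\zeta_j$, so that $E$ occurs. Thus $\P(E_n)\downarrow\P(E)$. The strong Markov property at $\sigma_n$ gives $\P(E)\le\frac45\P(E_n)$ for $n\ge n_0$. It follows that $\P(E)=0$.
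\end{proof}

\begin{rem}\label{rem:Labbe}
A $\Lambda$-Fleming-Viot process whose coalescent comes down from infinity, with $\Lambda\{1\}=0$, carries finitely many types at each positive time. Applying Lemma~\ref{lem:distinct} from each positive rational time on, we see that a.s.\ no two types die out simultaneously. Labb\'e \cite[Section 1.2]{Lab} proves a zero-one law for this event, settles the regularly varying case, and conjectures the general statement.
\end{rem}

We define the $\R^{2d}$-valued paths
\[Y^N_t=\big(p^N_t,(\I{t<\zeta^N_i})_{i\le d}\big),\qquad Y_t=\big(p_t,(\I{t<\zeta_i})_{i\le d}\big).\]

\begin{lem}\label{lem:Y}
Assume (iii) and $p^N_0\to p_0$. Then $Y^N\Rightarrow Y$ in $D(\R^{2d})$. The same holds along subsequences.
\end{lem}
\begin{proof}
By Skorohod's representation, we may assume that $p^N\to p$ a.s. Then $\liminf\zeta^N_i\ge\zeta_i$, as $p(i)$ is bounded away from zero on compact subintervals of $[0,\zeta_i)$.

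Let $t,h,\delta>0$ and $k=\fl{h/c_N}$. Given their number, the ancestors in generation $\fl{t/c_N}$ of the population $k$ generations later form a uniform subset that is independent of the types. Therefore,
\[\P(\zeta_i\le t,\ \zeta^N_i>t+h)\le\P(\zeta_i\le t,\ p^N_t(i)>\delta)+\delta J+\P(A^N_k>J).\]
The first term tends to zero as $N\to\infty$. Letting then $\delta\downarrow0$ and $J\to\infty$, we see from (iii) that the left-hand side tends to zero. Hence $\zeta^N_i\to\zeta_i$ in probability in $[0,\infty]$.

So $p^N$ and each of the $d$ indicator paths converge in probability in the Skorohod topology. By Lemma~\ref{lem:distinct}, no two of these $d+1$ limits jump at the same time. They therefore converge jointly \cite[Proposition VI.2.2]{JS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GHP}]
By Lemmas~\ref{lem:mass} and~\ref{lem:sum}, it remains to show that (i) and (iii) are equivalent, and to identify the limit.

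Assume (i), and let $h>0$. For some $t>h$, the states $\chi^N_{\fl{t/c_N}}$ converge in distribution in $\K$, so their covering numbers are tight. For large $N$, individuals in different blocks of $\Pi^N_{\fl{h/c_N}}$ have distance greater than $h$. This gives (iii).

Now assume (iii). We verify the two conditions for relative compactness in \cite[Corollary 3.7.4]{EK}: tightness at fixed times, and the bound on the modulus of continuity $w'$.

\emph{Fixed times.} At time zero, the states converge by assumption. Let $t>0$ and $\eta>0$, and let $h_l\downarrow0$ with $h_l<t$. Each closed ball of radius $2h_l$ in $\chi^N_{\fl{t/c_N}}$ contains a block of $\Pi^N_{\fl{h_l/c_N}}$. By \eqref{eq:mass}, there are $\delta_l>0$ such that for each $N$, with probability at least $1-\eta$, all closed balls of radius $2h_l$ have mass at least $\delta_l$, for all $l$. (For finitely many $N$, we use the trivial lower bound $1/N$.) The diameters are at most $2t+\sup_N\operatorname{diam}\chi^N_0$. The spaces with these properties form a closed subset of $\K$ with uniformly bounded covering numbers, and all of them have full support. Hence the states at time $t$ are tight, and every limit point has a.s.\ full support.

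\emph{Modulus of continuity.} Fix $T,\eta>0$ and $\ep\in(0,1/5)$. Let $N$ be so large that $c_N\le\ep$, and let $K=\lceil\ep/c_N\rceil$. For each $j\le T/\ep$, we assign types to generation $jK$ and let them be inherited up to generation $(j+1)K$. For $j=0$, the types are the closed balls of radius $4\ep$ in $\chi^N_0$. For $j\ge1$, the type of an individual is its ancestor in generation $(j-1)K$.

In a generation $k\in[jK,(j+1)K]$, individuals of the same type have distance at most $8\ep$. The distance between individuals of different types is $2c_N(k-jK)$ plus a number that depends only on the two types. Let $k,k'$ be two such generations in which the same types are present. Relating individuals of equal type gives a correspondence with distortion at most $8\ep$. There is a coupling whose mass outside this correspondence is at most the $\ell^1$-distance between the frequency vectors. Let $Y^{N,j}$ be the path $Y^N$ for these types, started at time $jKc_N$. For all $s,t\in[jKc_N,(j+1)Kc_N]$, we obtain
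\begin{equation}\label{eq:GHPbound}
\dGHP(\chi^N_{\fl{s/c_N}},\chi^N_{\fl{t/c_N}})\wedge1\le4\ep+|Y^{N,j}_s-Y^{N,j}_t|_1.
\end{equation}
If different types are present at times $s$ and $t$, this is trivial, as the right-hand side exceeds $1$.

There is $\delta_0>0$ such that for large $N$, with probability at least $1-\eta$, all types have initial frequency at least $\delta_0$, for all $j\le T/\ep$. For $j\ge1$, this follows from \eqref{eq:mass}. For $j=0$, it holds because $\chi^N_0$ converges in $\K$ to a compact space with full support. On this event, there are at most $1/\delta_0$ types for each $j$.

Let $\Omega^N_\delta$ be the event that $[0,Kc_N)$ can be divided into intervals $[t_{i-1},t_i)$ of length greater than $\delta$ on each of which $Y^N$ oscillates by at most $\ep$. The limit $Y$ is a.s.\ continuous at time $\ep=\lim Kc_N$. Hence Lemma~\ref{lem:Y} gives
\[\lim_{\delta\downarrow0}\liminf_{N\to\infty}\P(\Omega^N_\delta)=1\]
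along any subsequence on which the initial vectors converge to a vector with positive entries. By compactness, this limit is uniform over all initial vectors whose entries are at least $\delta_0$.

We apply this conditionally at each of the generations $jK$, $j\le T/\ep$, and concatenate the resulting subdivisions. By \eqref{eq:GHPbound}, for small $\delta$ and all large $N$, the modulus $w'(\chi^N_{\fl{\cdot/c_N}},\delta,T)$ is at most $5\ep$ with probability at least $1-2\eta$. This proves relative compactness in $D(\K)$.

\emph{The limit.} By \eqref{eq:G2}, the image in $\U$ of any limit point is the $\Xi$-Fleming-Viot process with initial state $\chi_0$. At all but countably many times, the states converge in distribution along the subsequence, so the limiting state has a.s.\ full support. A space with full support is a measurable function of its image in $\U$. These two properties therefore determine the finite-dimensional distributions on a dense set of times, and hence the law in $D(\K)$. This proves (i) and the characterization of the limit.
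\end{proof}

\section*{List of notation}
{\small\noindent
$r^m$, $v^m$, $u_n$, $\alpha$: pruned distances, marks, external branch length in a sample, recombination map (Section 2.1)\\
$\U$, $\U_N$, $\hat\U$, $\K$: spaces of trees; $F^N_n$, $F_n$, $F_\infty$: means of $e^{-u_n}$ and $e^{-v(1)}$ (Section 2.2)\\
$b_N(n)$, $c_N$, $\lambda(\ell)$, $\lambda$: sibling probabilities and their limiting rates (Section 3.1)\\
$\Pi^N_k$, $A^N_k$, $T_N$: ancestral partition, number of ancestors, time to the common ancestor (Section 3.1)\\
$m_N$, $q_N$, $\hat\chi^N_k$: pruning level, associated sample size, marked chain (Section 3.2)\\
$g_N(j)$, $d_N$: mean loss of lineages, triple coalescence probability (Section 3.3)\par}

\end{document}
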